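# Optimal local spanners for homothets of a convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashur and Har-Peled showed that $n$ points in the plane with spread $\Phi$ have a $(1+\varepsilon)$-spanner with $O(\varepsilon^{-2}n\log\Phi)$ edges that remains a spanner inside every homothet of a given convex body. We reduce this to $O(n(\varepsilon^{-3/2}+\varepsilon^{-1}\log\Phi))$ and prove that both terms are necessary. We also show that every convex polygon admits local spanners of linear size, whereas every other convex body requires quadratic size when the spread is unrestricted. Finally, we construct spanners with $O(\varepsilon^{-3/2}n)$ edges that tolerate any convex fault. This removes the factor $\log n$ from the bound of Abam, de Berg, Farshi and Gudmundsson.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane. Its *spread* $\Phi$ is the ratio of its largest to its smallest interpoint distance. Edges of graphs on $P$ are weighted by Euclidean length. A *$\tau$-path* from $p$ to $q$ is a path of length at most $\tau|pq|$. For a region $R$, let $G[R]$ be the subgraph of $G$ induced by $P\cap R$.

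A *convex body* $C$ is a compact convex set with nonempty interior. Its *homothets* are the sets $x+\lambda C$ with $\lambda>0$. A graph $G$ on $P$ is a *$C$-local $\tau$-spanner* if, for every homothet $R$ of $C$, any two points of $P\cap R$ are joined by a $\tau$-path in $G[R]$. Throughout, $0<\varepsilon<1$, and Steiner points are not allowed.

### Previous results

Local spanners were introduced by Abam and Borouny [AB], who obtained $O(n\log^6 n)$ edges for axis-parallel squares and fixed $\varepsilon$. To my knowledge, the best previous bounds are those below. The last row is due to Abam et al. [ABFG], with the dependence on $\varepsilon$ as quoted in [AH]. The other rows are due to Ashur and Har-Peled [AH], who also obtained $O(n/\varepsilon)$ edges for fat triangles.

| Setting | Previous | This paper |
|---|---|---|
| Any convex body | $O(\varepsilon^{-2}n\log\Phi)$ | $O(n(\varepsilon^{-3/2}+\varepsilon^{-1}\log\Phi))$, tight |
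| Disks, lower bound | $\Omega(n\log\Phi)$ | $\Omega(\varepsilon^{-1}n\log\Phi)$ |
| Squares | $O(\varepsilon^{-3}n\log n)$ | $O(n/\varepsilon)$, tight |
| A fixed polygon | $O(\varepsilon^{-6}n\log n)$, for "nice" polygons | $O(n/\varepsilon)$, tight |
| Half-planes, convex faults | $O(\varepsilon^{-2}n\log n)$ | $O(\varepsilon^{-3/2}n)$ |

### New results

**Theorem 1.** For every convex body $C$, the set $P$ has a $C$-local $(1+\varepsilon)$-spanner with
$$O\big(n(\varepsilon^{-3/2}+\varepsilon^{-1}\log\Phi)\big)$$
edges. The implied constant does not depend on $C$.

**Theorem 2.** Let $n\ge100$, $\varepsilon\le1/100$ and $\Phi\ge n^2$. In each case below there is an $n$-point set of spread at most $\Phi$ on which every $C$-local $(1+\varepsilon)$-spanner has the stated number of edges.

* (a) $\Omega(n\min\{n,\varepsilon^{-1}\log\Phi\})$, when $C$ is a disk.
* (b) $\Omega(n\min\{n,\varepsilon^{-3/2}\})$, for a suitable body $C$ of aspect ratio $O(1)$ that depends on the parameters.

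In this range, the worst-case size over all convex bodies is therefore
$$\Theta\big(\min\{n^2,\ n(\varepsilon^{-3/2}+\varepsilon^{-1}\log\Phi)\}\big).$$

**Theorem 3.** Fix a convex body $C$.

* (a) If $C$ is a polygon, every $n$-point set has a $C$-local $(1+\varepsilon)$-spanner with $O_C(n/\varepsilon)$ edges.
* (b) Otherwise, for every $n$ and every $\tau\ge1$, some $n$-point set requires $\lfloor n^2/4\rfloor$ edges in every $C$-local $\tau$-spanner.

Part (a) is optimal, because ordinary $(1+\varepsilon)$-spanners in the plane can already require $\Omega(n/\varepsilon)$ edges when $\varepsilon=\Omega(1/n)$ [LS].

Let $G\ominus F$ be the graph obtained by deleting all vertices and edges of $G$ that meet $F$. Let $K_P$ be the complete graph on $P$.

**Theorem 4.** Every $n$-point set has a graph $G$ with $O(\varepsilon^{-3/2}n)$ edges such that $G[H]$ is a $(1+\varepsilon)$-spanner of $P\cap H$ for every closed half-plane $H$. Consequently, for every convex set $F$, distances in $G\ominus F$ are at most $1+\varepsilon$ times those in $K_P\ominus F$.

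### Approach and credit

As in [AH], we join well-separated clusters [CK] by Delaunay edges. The new step is to exclude each point from most of its cluster pairs. We arrange these pairs along spirals and show that a point needs only $O(1)$ pairs per spiral in expectation.

We also use Yao graphs [Y] and the standard device of a randomly shifted quadtree. Lemma 6 is a variant of the observation in [AH] that ordinary spanners work away from the boundary of the region. Our lower bounds build on the cluster constructions of [AH]. The use of convex hulls for half-planes, and the reduction from convex faults to half-planes, come from [ABFG].

## 2. Tools

Write $D(z,r)$ for the closed disk with centre $z$ and radius $r$.

**Lemma 5 (bridges; essentially [AH]).** Let $C$ be a convex body and let $X,Y$ be disjoint finite sets. There is a set of at most $3(|X|+|Y|)$ edges between $X$ and $Y$ such that every homothet of $C$ meeting both $X$ and $Y$ contains one of these edges.

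*Proof.* Suppose first that $C$ is smooth and strictly convex, that no three points are collinear, and that no four lie on the boundary of a homothet. The $C$-Delaunay graph of $X\cup Y$ is then planar [CD], and its restriction to every homothet is connected [AH, §3.1]. Take its edges between $X$ and $Y$.

In general, homothets cut out finitely many subsets of $X\cup Y$. After a slight enlargement, each subset is cut out by a homothet with no point on its boundary. All these subsets therefore persist under small perturbations of $C$ and of the points. This reduces the claim to the first case. ∎

We call these edges the *bridges* between $X$ and $Y$.

To form the *Yao graph of angle $\mu<1$*, divide the plane into $O(1/\mu)$ cones $K$ of angle at most $\mu$ with apex at the origin. Join each $p\in P$ to a nearest other point of $P$ in each cone $p+K$. This graph has $O(n/\mu)$ edges.

**Lemma 6.** Let $R$ be convex, let $p,z\in P\cap R$, and suppose $D(z,\mu|pz|)\subseteq R$. Then the Yao graph has a path from $p$ to $z$ inside $R$ of length at most $|pz|/(1-\mu)$.

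*Proof.* Use induction on $|pz|$, the case $p=z$ being trivial. Let $w$ be the neighbour chosen by $p$ in a cone containing $z$, so $|pw|\le|pz|$. The point of the ray $pw$ at distance $|pz|$ from $p$ lies in $D(z,\mu|pz|)$. Hence $w\in R$ by convexity.

The point of the segment $pz$ at distance $|pw|$ from $p$ is within $\mu|pw|$ of $w$. Thus $|wz|\le|pz|-(1-\mu)|pw|$. Apply induction to $w$ and $z$. ∎

**Lemma 7.** For every convex body $C$, there are at most 42 lines through the origin that divide the plane into sectors of angle at most $\pi/2$ with the following property. Suppose a homothet $R$ contains $p$ and $q$, and $q-p=a+b$, where $a$ and $b$ lie on the two boundary rays of a sector. Then $R$ contains $p+a$ or $p+b$.

*Proof.* The containment property is affinely invariant. By John's theorem, choose affine coordinates in which $D(0,1)\subseteq C\subseteq D(0,2)$. Take 40 equally spaced lines in these coordinates. Add two lines that are perpendicular in the original coordinates.

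Work in the new coordinates, and assume $R=C$ by scaling and translating. Let $\ell=|pq|\le4$, and let $m$ be the midpoint of $pq$. Some $c\in C$ is at distance at least 1 from the line $pq$, and $|cm|\le4$. Put $w=m+\frac{\ell}{16}(c-m)\in C$. This point is within $\ell/4$ of $m$ and at distance at least $\ell/16$ from the line $pq$. So the angles of the triangle $pqw$ at $p$ and $q$ are at least $\arctan(1/12)>\pi/40$.

The triangles with base $pq$ and apexes $p+a$ and $p+b$ lie on opposite sides of $pq$. Their base angles are at most $\pi/40$. One of them is therefore contained in the triangle $pqw$. ∎

### Random grids and offsets

Fix $0<\eta\le\varepsilon/1000$, and scale $P$ so that its smallest interpoint distance is $2/\eta$.

The grid of *level* 0 is the integer grid, with half-open cells. Obtain level $i+1$ by grouping the level-$i$ cells into $2\times2$ blocks, choosing uniformly and independently among the four ways to do so. Let $Q_i(p)$ be the level-$i$ cell containing $p$. It has side $2^i$.

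For $0\le i\le\log_2\Phi$, an *offset of level $i$* is a vector $v\in2^i\mathbb Z^2$ with
$$2^i/\eta\le|v|\le5\cdot2^i/\eta.$$
Offsets of different levels are regarded as distinct. The set of offsets does not depend on the random choices. The *target* of $v$ at $p$ is the cell $Q_i(p)+v$. The offset is *occupied at $p$* if its target meets $P$.

For distinct $p,q\in P$, choose $i$ with $2\cdot2^i/\eta\le|pq|<4\cdot2^i/\eta$. Then $A=Q_i(p)$ and $B=Q_i(q)$ satisfy $B=A+v$ for an offset $v$ of level $i$. We call $A,B,v$ the *cells and offset of the pair* $p,q$.

We use three elementary facts.

**(G1)** If $q$ lies in the target of $v$ at $p$, then $q-p$ and $v$ differ by at most $2\eta$ in direction, and by at most $2\eta$ in the natural logarithm of their length. Indeed, $|q-p-v|\le\sqrt2\,2^i\le\sqrt2\,\eta|v|$.

**(G2)** Only $O(1)$ offsets have both their direction and their log-length in prescribed intervals of length $O(\eta)$. Indeed, such offsets belong to $O(1)$ levels, and at level $i$ they lie in a set of diameter $O(2^i)$.

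**(G3)** Condition on the grids up to level $i$. Two level-$i$ cells that differ by a translation $v$ lie in different cells of level $j\ge i$ with probability at most $2|v|/2^j$. Indeed, at most $2|v|/2^i$ level-$i$ lines separate them, and each is a level-$j$ line with probability $2^{i-j}$.

All our stretch proofs fix a region $R$ and use induction on $|pq|$ over the pairs in $P\cap R$. The next lemma is their common step.

**Lemma 8.** Let $p,q\in P\cap R$ have cells $A,B$. Suppose every closer pair in $P\cap R$ has a $(1+\varepsilon)$-path in $G[R]$. If $G[R]$ contains a $(1+10\eta)$-path from some $p'\in A$ to some $q'\in B$, then it contains a $(1+\varepsilon)$-path from $p$ to $q$.

*Proof.* Put $\ell=|pq|$. Then $|pp'|,|qq'|\le\eta\ell$. Concatenating three paths gives length at most
$$2(1+\varepsilon)\eta\ell+(1+10\eta)(1+2\eta)\ell\le(1+17\eta)\ell.\qquad∎$$

## 3. Proof of Theorem 1

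Set $\eta=\varepsilon/1000$ and $\mu=\eta^{3/2}$. Use the sectors of Lemma 7 and the Yao graph of angle $\mu$.

### 3.1 Chains of offsets

An *oriented sector* is a sector with one boundary ray designated as its *base*. We measure angles from the base, so the sector consists of the directions $[0,\beta]$ for some $\beta\le\pi/2$.

Suppose $q-p$ has length $\ell$ and direction $\theta\in(0,\beta)$. In polar coordinates $(t,\varphi)$ about $p$, define the triangle
$$T(p,q)=\{(t,\varphi):\ \theta\le\varphi\le\beta,\quad t\sin\varphi\le\ell\sin\theta\}.$$
Its longest side is $pq$, and its other sides are parallel to the boundary rays. By Lemma 7, a homothet containing $p$ and $q$ contains $T(p,q)$ for at least one of the two orientations. The same triangle equals $T(q,p)$ for one orientation of the opposite sector. Every argument at $p$ therefore has a counterpart at $q$.

An offset is *marginal* if its direction is within $20\eta$ of a sector boundary. By (G2), each level has $O(1/\eta)$ marginal offsets.

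Fix an oriented sector. A non-marginal offset $v$ in it, with direction $\theta_v$ and level $i$, has *column* $k=\lfloor\theta_v/\eta\rfloor\ge20$. Put
$$h(k)=2\ln k+k\sqrt\eta,$$
and give $v$ the label
$$\Big(k\bmod10,\quad i\bmod3,\quad\Big\lfloor\frac{\ln|v|+h(k)}{\eta}\Big\rfloor\Big).$$
By (G2), only $O(1)$ offsets share both a label and a column. Split each label class into $O(1)$ *chains*, each with at most one offset per column. Do this for every oriented sector. Each non-marginal offset then belongs to two chains, one for each orientation of its sector.

Since $k=O(1/\eta)$, we have $h(k)=O(\eta^{-1/2})$. Hence:

> **(C)** For every $m\ge1$, the offsets of any $m$ consecutive levels meet $O(\eta^{-3/2}+m/\eta)$ chains.

Distinct columns in a chain differ by at least 10, so their values of $h$ differ by more than $\eta$. Within a chain, a larger column therefore means a strictly shorter offset.

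Also, a shorter offset in a chain never has a higher level. Levels in a chain are congruent modulo 3, and every offset of level at least $i+3$ is longer than every offset of level $i$.

**Lemma 9.** Let $v',v$ belong to one chain, with $|v'|<|v|$. Let $p\in P$, and let $z,q\in P$ lie in the targets at $p$ of $v'$ and $v$, respectively. Let $T=T(p,q)$, taken in the oriented sector of the chain.

* (a) We have $z\in T\setminus\{p\}$.
* (b) If $|v'|\ge\sqrt\eta\,|v|$, then the Yao graph has a $(1+10\eta)$-path from $p$ to $q$ inside $T$.

*Proof.* Let $v$ and $v'$ have columns $k$ and $k+j$, where $k\ge20$ and $j\ge10$. Write $q=(\ell,\theta)$ and $z=(t,\varphi)$ in polar coordinates about $p$. Put $\psi=\varphi-\theta$ and $x=j\sqrt\eta/2$. By (G1), $t>0$ and
$$5\eta\le\psi\le(j+5)\eta\le\tfrac32j\eta,\qquad\theta\ge(k-2)\eta\ge0.9k\eta,\qquad\beta-\varphi\ge18\eta.\tag{1}$$
The two offsets have the same label, so (G1) also gives
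$$\frac t\ell\le e^{5\eta-h(k+j)+h(k)}\le\Big(\frac{k}{k+j}\Big)^2e^{-x}.\tag{2}$$
By (1),
$$\frac{\sin\varphi}{\sin\theta}\le\frac\varphi\theta\le1+\frac{2j}k\le\Big(\frac{k+j}k\Big)^2.$$
Therefore
$$t\sin\varphi\le e^{-x}\ell\sin\theta.\tag{3}$$
Inequalities (1) and (3) prove (a).

For (b), we first show that $D(z,\mu\ell)\subseteq T$. By (G1), $t\ge e^{-4\eta}\sqrt\eta\,\ell$. By (1), the distance from $z$ to each side of $T$ through $p$ is at least $t\sin5\eta\ge\mu\ell$. By (3), its distance to the third side is at least
$$(1-e^{-x})\,\ell\sin\theta\ge(1-e^{-5\sqrt\eta})\cdot10\eta\ell\ge\mu\ell.$$

Next we bound the detour through $z$. The law of cosines gives $|zq|^2\le(\ell-t)^2+\ell t\psi^2$. By (2),
$$\frac t{\ell-t}\le\frac1{e^x-1}\le\frac2{x^2}=\frac8{j^2\eta}.$$
Together with (1), this yields
$$|pz|+|zq|\le\ell+\frac{\ell t\psi^2}{2(\ell-t)}\le(1+9\eta)\ell.$$

Both $|pz|$ and $|qz|$ are at most $\operatorname{diam}T=\ell$. Lemma 6 thus gives paths inside $T$ from $p$ to $z$ and from $q$ to $z$. Their total length is at most $(1+9\eta)\ell/(1-\mu)\le(1+10\eta)\ell$. ∎

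### 3.2 The construction

Fix $p\in P$ and a chain $\Gamma$. Let $v\in\Gamma$ be an offset of level $i$ that is occupied at $p$. With respect to $\Gamma$, we say:

* $v$ is *shielded at $p$* if some $v'\in\Gamma$ occupied at $p$ satisfies $\sqrt\eta\,|v|\le|v'|<|v|$;
* $v$ is *absorbed at $p$* if the shortest offset of $\Gamma$ occupied at $p$ is different from $v$ and has its target inside $Q_i(p)$.

The point $p$ *selects* an occupied offset if the offset is marginal, or if it is neither shielded nor absorbed in at least one of its two chains.

The graph $G$ consists of the Yao graph and the following bridges. For each offset $v$ and each cell $A$ of its level, add the bridges between
$$\{p\in P\cap A:\ p\text{ selects }v\}\quad\text{and}\quad\{q\in P\cap(A+v):\ q\text{ selects }{-v}\}.\tag{4}$$

### 3.3 Size

**Lemma 10.** For each $p$ and $\Gamma$, the expected number of offsets of $\Gamma$ that are occupied, unshielded and unabsorbed at $p$ is at most 4.

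*Proof.* Suppose some offset of $\Gamma$ is occupied. List the occupied unshielded offsets by increasing length as $u_1,u_2,\dots$. Then $u_1$ is the shortest occupied offset, and $|u_r|\ge\eta^{-(r-1)/2}|u_1|$.

Condition on the value of $u_1$ and on the grids up to its level $i_1$. Shorter offsets of $\Gamma$ have level at most $i_1$. This conditioning therefore reveals nothing about the later random choices, and (G3) applies.

For $r\ge4$, let $j_r$ be the least level with $2^{j_r}\ge\eta^{(3-r)/2}|u_1|/5$. Then $j_r\ge i_1$. If $u_r$ exists, its level is at least $j_r$, because its cells have side at least $\eta|u_r|/5$.

If $u_r$ exists and is not absorbed, then $Q_{i_1}(p)$ and $Q_{i_1}(p)+u_1$ lie in different cells at level $j_r$. By (G3), this has probability at most $10\eta^{(r-3)/2}$. The expectation is thus at most
$$3+\sum_{r\ge4}10\eta^{(r-3)/2}\le4.\qquad∎$$

By Lemma 10, (C), and the bound on marginal offsets, each point selects $O(\eta^{-3/2}+\eta^{-1}\log\Phi)$ offsets in expectation. By Lemma 5, the number of bridges is at most a constant times the total number of selections. The Yao graph has $O(\eta^{-3/2}n)$ edges. So the expected size of $G$ satisfies the bound of Theorem 1, and some choice of grids attains that bound.

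### 3.4 Stretch

The following argument works for every choice of grids. Fix a homothet $R$ and points $p,q\in P\cap R$, with cells $A,B$ and offset $v$. By Lemma 8, it suffices to find a $(1+10\eta)$-path in $G[R]$ from a point of $A$ to a point of $B$.

If $v$ is marginal, then $p$ selects $v$ and $q$ selects $-v$. A bridge inside $R$ is the required path.

Otherwise, by (G1), all vectors from $A$ to $B$ lie in the interior of one sector. Orient it so that $T(p,q)\subseteq R$. Among the pairs $p'\in P\cap A$, $q'\in P\cap B$ with $T(p',q')\subseteq R$, choose one for which $T=T(p',q')$ has minimum area.

The triangle $T$ contains no other point of $P\cap(A\cup B)$. Indeed, if $z\ne p'$ belonged to $P\cap A\cap T$, then $T(z,q')$ would be a smaller triangle contained in $T$. The same argument applies to $B$.

Consider the chain of $v$ for the chosen orientation. If $v$ were absorbed at $p'$, Lemma 9(a) would give a point of $P\cap A\cap T$ other than $p'$. So $v$ is not absorbed at $p'$. Likewise, $-v$ is not absorbed at $q'$ in the chain for which $T(q',p')=T$.

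If either offset is shielded in the respective chain, Lemma 9(b) gives the required path inside $T\subseteq R$. If neither is shielded, then $p'$ selects $v$ and $q'$ selects $-v$. Both sets in (4) then meet $R$, so $R$ contains a bridge. This proves Theorem 1. ∎

**Construction time.** Assume, as in [AH], general position and $O(m\log m)$ time for a $C$-Delaunay triangulation of $m$ points. Assume also that the sectors, which depend only on $C$, are given. All selections can be found with one dictionary lookup per point and offset, followed by a scan of each chain. The Yao graph takes $O(n\log n)$ time per cone [CHT]. An expected constant number of trials gives the stated size. The expected time is therefore $O(\varepsilon^{-2}n\log\Phi\log n)$, the same bound as for the deterministic construction of [AH].

## 4. Lower bounds

An edge $xy$ belongs to every local $\tau$-spanner if some homothet contains $x$ and $y$, and every other point $z\in P$ in that homothet satisfies
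$$|xz|+|zy|>\tau|xy|.$$
We call such an edge *forced*.

For Theorem 2 we may assume $\varepsilon\ge1/n$, since the constructions for $\varepsilon=1/n$ already force $\Omega(n^2)$ edges.

### Proof of Theorem 2(a)

Put
$$m=\min\Big\{\lfloor n/2\rfloor,\ \Big\lceil\frac{\ln(\Phi/(3n))}{\ln(1+4\varepsilon)}\Big\rceil\Big\}.$$
Since $\Phi/(3n)\ge\Phi^{1/4}$, we have $m=\Omega(\min\{n,\varepsilon^{-1}\log\Phi\})$.

Let $X=\{(-i/n,0):1\le i\le n-m\}$. For $0\le j<m$, put $r_j=(1+4\varepsilon)^j$ and $y_j=(r_j,\kappa r_j^3)$, where $\kappa>0$ is sufficiently small. The set $P=X\cup\{y_0,\dots,y_{m-1}\}$ has minimum distance at least $1/n$ and diameter at most $3r_{m-1}\le\Phi/n$. Its spread is thus at most $\Phi$.

Fix $x=(-\xi,0)\in X$. The disk tangent to the horizontal axis at $x$ and passing through $y_j$ has diameter
$$\frac{(r_j+\xi)^2}{\kappa r_j^3}+\kappa r_j^3.$$
For small $\kappa$ this is strictly decreasing in $j$. These disks are nested. Hence the only points of $P$ in the $j$th disk besides $x$ and $y_j$ are points $y_i$ with $i>j$.

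For such $i$, we have $(r_i+\xi)/(r_j+\xi)\ge1+2\varepsilon$, because $\xi\le1\le r_j$. So $|xy_i|>(1+\varepsilon)|xy_j|$ for small $\kappa$. All $m(n-m)$ edges $xy_j$ are forced. ∎

### Proof of Theorem 2(b)

Put $w=\sqrt\varepsilon\le1/10$. For $r>0$ and $|s|\le2$, define
$$g(r,rs)=r\exp\big(\max\{s,-1\}/w\big).$$
This is the perspective of a convex function, so it is convex and positively homogeneous. Let $C$ consist of the origin and the points of this cone where $g\le1$.

The body $C$ lies in the triangle $\{|s|\le2,\ r\le e^{1/w}\}$ and contains the part of that triangle with $s\le-1$. Its aspect ratio is therefore $O(1)$. It meets the vertical axis only at the origin.

Consider the points
$$y_{a,r}=\big(r,\ r(9aw-2w\ln r)\big),$$
where $a$ is an integer with $0\le a\le1/(10w)$ and $r\in(1+4\varepsilon\mathbb Z)\cap[1,2]$. There are at least $\varepsilon^{-3/2}/40$ of them. Let $Y$ consist of $m=\min\{\lfloor n/2\rfloor,\lceil\varepsilon^{-3/2}/40\rceil\}$ of these points, and let
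$$X=\{(0,-wi/n):1\le i\le n-m\}.$$
The set $P=X\cup Y$ has diameter at most 3 and minimum distance at least $n^{-3/2}$. Its spread is at most $n^2$.

Fix $x=(0,-\xi)\in X$, so $0<\xi\le w$. The vector $y_{a,r}-x$ has slope
$$\sigma_a(r)=9aw-2w\ln r+\xi/r\ \in\ [9aw-1.4w,\ 9aw+w]\subseteq[-1,1].$$
Consequently
$$\ln g(y_{a,r}-x)=9a-\ln r+\frac{\xi}{wr},$$
which is strictly decreasing in $r$.

For $y=y_{a,r}\in Y$, the homothet $x+g(y-x)C$ contains $x$ and $y$, and no other point of $X$. Let $z=y_{a',r'}$ be another point of $Y$ in it.

*Case $a'=a$.* Then $r'\ge r+4\varepsilon$. Since $|\sigma_a'|\le3w$ on $[1,2]$,
$$\frac{d}{dr}\ln|y_{a,r}-x|=\frac1r+\frac{\sigma_a\sigma_a'}{1+\sigma_a^2}\ge\frac12-\frac{3w}2\ge\frac14.$$
Thus $|xz|\ge e^\varepsilon|xy|>(1+\varepsilon)|xy|$.

*Case $a'\ne a$.* The two slopes lie in $[-1,1]$ and differ by at least $6.6w$. So the angle $\psi=\angle zxy$ is at least $3w$. Using $|zy|\ge|xy|-|xz|\cos\psi$, $|xz|\ge1$ and $|xy|\le2\sqrt2$, we obtain
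$$|xz|+|zy|-|xy|\ge1-\cos3w\ge4\varepsilon>\varepsilon|xy|.$$

All $m(n-m)$ edges between $X$ and $Y$ are forced. ∎

### Proof of Theorem 3(b)

Let $m=\lfloor n/2\rfloor$. Since $C$ is not a polygon, it has infinitely many extreme points. By Straszewicz's theorem, the exposed points are dense among them. So there are distinct exposed points $a,b$ with $|ab|$ as small as we wish. Translate $C$ so that $a=0$.

Let $U$ be the open cone generated by the interior of $C$. The function $g(y)=\min\{\lambda>0:y\in\lambda C\}$ is positive and convex on $U$, hence continuous.

Some unit vector $u\in U$ has $g(u)<3/\operatorname{diam}C$. Since $b$ is extreme, $2b\notin C$. So unit vectors $u\in U$ close to $b/|b|$ have $g(u)>1/(2|b|)$. If $|b|$ is small enough, continuity gives unit vectors $u_1,\dots,u_m\in U$ with $g(u_{j+1})=g(u_j)/(4\tau)$.

Put $y_j=(2\tau)^ju_j$, so that $g(y_j)$ is strictly decreasing. Take a line meeting $C$ only at 0. Place a set $X$ of $n-m$ points on it, so close to 0 that for every $x\in X$:

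* each $y_j-x$ lies in $U$, and $g(y_j-x)$ is strictly decreasing in $j$;
* $|xy_i|>\tau|xy_j|$ whenever $i>j$.

The homothet $x+g(y_j-x)C$ contains $x$ and $y_j$. It contains no other point of $X$ and no $y_i$ with $i<j$. All $m(n-m)=\lfloor n^2/4\rfloor$ edges $xy_j$ are forced. ∎

## 5. Polygons: proof of Theorem 3(a)

Let $\nu_1,\dots,\nu_k$ be the outer unit normals of the sides of $C$. By compactness, there is $\delta=\delta(C)\in(0,1)$ with the following two properties.

* **(P1)** A point of a homothet of diameter 1 is within $2\delta$ of the lines of at most two sides. If there are two, the sides are adjacent.
* **(P2)** If sides $i$ and $j$ are adjacent, no unit vector $u$ satisfies both $|\nu_i\cdot u|\le\delta$ and $|\nu_j\cdot u|\le\delta$.

In this section put $\eta=\delta\varepsilon/1000$ and $\mu=\delta\eta$, and fix any choice of grids. Use lines through the origin, including one parallel to each side, to form $O_C(1/\varepsilon)$ closed cones of angle at most $\mu$. On each cone $K$, the function $y\mapsto\nu_i\cdot y$ is either nonnegative or nonpositive, but not both. Call side $i$ *forward for $K$* in the first case.

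**Construction.** For each $p$ and $K$, consider the points $z\in P\setminus\{p\}$ in $p+K$, if there are any.

1. Join $p$ to a nearest such point. Call its distance $\rho(p,K)$.
2. For each $i$, join $p$ to such a point minimizing $|\nu_i\cdot(z-p)|$.
3. Let $p$ select every offset whose target contains such a point $z$ with $(1-\eta)|pz|\le\rho(p,K)$.

Then add the bridges (4) for these selections. By (G1) and (G2), step 3 selects $O(1)$ offsets per cone. The graph thus has $O_C(n/\varepsilon)$ edges.

**Stretch.** Fix a homothet $R$, and measure lengths in units of its diameter. Let $p,q\in P\cap R$, and write $q-p=\ell u$, where $\ell\le1$ and $u$ is a unit vector in a cone $K$.

Let $F$ be the set of sides that are forward for $K$ and whose lines are within $\delta$ of $q$. Symmetrically, let $F'$ be the set of sides that are forward for $-K$ and whose lines are within $\delta$ of $p$.

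Call a neighbour $z\in p+K$ of $p$ *good* if
$$t:=|pz|\le(1+2\eta)\ell\qquad\text{and}\qquad\nu_i\cdot z\le\nu_i\cdot q\quad\text{for all }i\in F.$$

A good neighbour lies in $R$. It satisfies the constraints of the non-forward sides because $p$ does, and those of $F$ because $q$ does. For every other forward side,
$$\nu_i\cdot(z-q)\le(t-\ell)\,\nu_i\cdot u+\mu t\le2\eta+2\mu\le\delta,$$
so that constraint holds too.

A good neighbour also satisfies $|zq|\le|\ell-t|+\mu t\le\ell-(1-5\eta)t$. Since $(1+\varepsilon)(1-5\eta)\ge1$, we get $t+(1+\varepsilon)|zq|\le(1+\varepsilon)\ell$. A good neighbour of $p$ therefore completes the induction step. The same holds for the symmetric notion at $q$.

*Case 1: some $i\in F\cup F'$ has $|\nu_i\cdot u|\le\delta$.* By symmetry assume $i\in F'$. Then $i\notin F$, and $q$ is within $2\delta$ of the line of side $i$. By (P1) and (P2), either $F$ is empty, or $F=\{j\}$ with $\nu_j\cdot u>\delta$.

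If $F$ is empty, the neighbour from step 1 is good. Otherwise, the neighbour $z$ from step 2 for $j$ has $\nu_j\cdot z\le\nu_j\cdot q$. This gives $t(\nu_j\cdot u-\mu)\le\ell\,\nu_j\cdot u$. Hence $t\le\ell/(1-\eta)\le(1+2\eta)\ell$, and $z$ is good.

*Case 2: every $i\in F\cup F'$ has $|\nu_i\cdot u|>\delta$.* If $\rho(p,K)\le(1-\eta)\ell$, the neighbour $z$ from step 1 is good, because for $i\in F$,
$$\nu_i\cdot(z-p)\le t(\nu_i\cdot u+\mu)\le(1+\eta)t\,\nu_i\cdot u\le\nu_i\cdot(q-p).$$
The same applies at $q$ if $\rho(q,-K)\le(1-\eta)\ell$.

If neither inequality holds, then $p$ selects the offset $v$ of the pair and $q$ selects $-v$. So $R$ contains a bridge, and Lemma 8 completes the step. ∎

## 6. Half-planes and convex faults: proof of Theorem 4

Return to $\eta=\varepsilon/1000$ and $\mu=\eta^{3/2}$. Form chains as in Section 3.1, using the four quadrants as sectors. A half-plane containing $p$ and $q$ contains $T(p,q)$ for one of the two orientations, because the midpoint of the two apexes is the midpoint of $pq$.

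Call an offset *open at $p$* if it is occupied at $p$ and is either marginal or unshielded in at least one of its two chains.

### 6.1 Construction

Consider cells $A$ and $B=A+v$ such that $X=P\cap A$ and $Y=P\cap B$ are nonempty. Let $Z=\operatorname{conv}(X\cup Y)$. A line strictly separates $X$ from $Y$, so at most two edges of $Z$ join $X$ to $Y$. Let $X^\circ$ consist of:

* the endpoints in $X$ of these edges;
* the *buried* points, meaning the vertices of $\operatorname{conv}X$ that are not vertices of $Z$.

Define $Y^\circ$ symmetrically.

**Lemma 11.** A closed half-plane $H$ meeting both $X$ and $Y$ meets both $X^\circ$ and $Y^\circ$.

*Proof.* Suppose $H$ misses $X^\circ$. It contains a vertex $x$ of $\operatorname{conv}X$, and $x$ must then be a vertex of $Z$. The vertices of $Z$ in $H$ are consecutive on its boundary. Any of them that belongs to $X$ has both its neighbours in $X$, since it is not in $X^\circ$.

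Walking from $x$, we see that every edge of $Z$ meeting $H$ has both ends in $X$. Therefore $Z\cap H\subseteq\operatorname{conv}X$, which contradicts $Y\cap H\ne\emptyset$. The argument for $Y^\circ$ is the same. ∎

Let $X^*(A,v)$ be the set of points of $X^\circ$ at which $v$ is open. The graph $G$ consists of the Yao graph and, for every such pair of cells, the bridges between $X^*(A,v)$ and $X^*(B,-v)$.

Here we apply Lemma 5 with $C$ a disk. Every subset of a finite set cut out by a half-plane is also cut out by a disk, so these bridges work for half-planes.

### 6.2 Stretch

Let $p,q\in P\cap H$ have cells $A,B$ and offset $v$. By Lemma 11, choose $p'\in X^\circ\cap H$ and $q'\in Y^\circ\cap H$.

If $v$ is open at $p'$ and $-v$ is open at $q'$, then $H$ contains a bridge. Otherwise, one of these offsets is non-marginal and shielded in both of its chains. Choose the orientation whose triangle lies in $H$. Lemma 9(b) gives a $(1+10\eta)$-path from $p'$ to $q'$ inside $H$. In either case, Lemma 8 completes the induction step.

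Now let $F$ be convex. Choose a point of $F$ on each vertex and edge of $K_P$ that meets $F$. Let $F_0\subseteq F$ be the convex hull of these finitely many points. Every edge $pq$ of $K_P\ominus F$ lies in a closed half-plane $H$ disjoint from $F_0$. No vertex or edge inside $H$ is deleted, so $G\ominus F$ contains a $(1+\varepsilon)$-path from $p$ to $q$. Apply this to each edge of a shortest path in $K_P\ominus F$.

### 6.3 Size

By Lemma 5, it suffices to prove
$$\mathbb E\sum_{A,v}|X^*(A,v)|=O(\eta^{-3/2}n).$$

Put $L=\lceil\log_2(1/\eta)\rceil$. For $b\ge0$, let *block $b$* consist of the levels $bL,\dots,(b+1)L-1$. Offset lengths within a block vary by a factor of at most $5/\eta<\eta^{-3/2}$. At any point, each chain therefore has at most three occupied unshielded offsets in the block. The block also has $O(L/\eta)$ marginal offsets. By (C):

> **(D)** At each point, $O(\eta^{-3/2})$ offsets of any one block are open.

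**Buried points.** We show that each $p\in P$ is buried in $O(1)$ blocks in expectation. Let $r$ be the least radius such that
$$p\in\operatorname{conv}\big((P\setminus\{p\})\cap D(p,r)\big).$$
If there is no such radius, $p$ is never buried. Otherwise $r\ge2/\eta$, and $r$ does not depend on the grids. Let $i_0\ge0$ be the least level with $r\le6\cdot2^{i_0}/\eta$.

Suppose $p$ is buried at level $i$. Then $i\ge i_0$, because $X\cup Y\subseteq D(p,6\cdot2^i/\eta)$. Also $D(p,r)\not\subseteq Q_i(p)$, because $p$ is a vertex of $\operatorname{conv}X$.

At most $4r+2\le5r$ integer grid lines meet $D(p,r)$. Each is a level-$i$ line with probability $2^{-i}$. Hence
$$\Pr[p\text{ is buried at level }i]\le5r/2^i\le30\cdot2^{i_0+L-i}.$$
The levels $i_0,\dots,i_0+L$ meet at most two blocks. The expected number of higher levels at which $p$ is buried is at most 30. By (D), buried points contribute $O(\eta^{-3/2}n)$ to the expected sum.

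**The remaining points.** Each set $X^*(A,v)$ has at most two points that are not buried. It remains to count the pairs $(A,v)$ for which $v$ is open at some point of $P\cap A$.

Put $i_b=\max\{0,(b-1)L\}$. If an offset of level $i'$ shields one of level $i$, then $2^{i'}\ge\sqrt\eta\,2^i/5\ge2^{i-L}$. So, for fixed grids, the set of block-$b$ offsets open at $p$ depends only on the cell $Q_{i_b}(p)$.

Call a level-$i_b$ cell *busy for $b$* if it meets $P$ and some other cell of that level that meets $P$ differs from it by a translation of length at most $4\cdot2^{(b+2)L}$. If a block-$b$ offset is occupied at $p$, then $Q_{i_b}(p)$ is busy for $b$. Let $m_b$ be the number of cells busy for $b$. By (D), block $b$ contributes $O(\eta^{-3/2}m_b)$ pairs $(A,v)$.

Let $N_i$ be the number of level-$i$ cells that meet $P$. Being busy for $b$ depends only on the grids up to level $i_b$. By (G3), with probability at least $1-8/2^L\ge1/2$, a busy cell shares its level-$(b+3)L$ ancestor with another level-$i_b$ cell that meets $P$. The number of cells meeting $P$ that share an ancestor in this way is at most $2(N_{i_b}-N_{(b+3)L})$. Thus
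$$\mathbb E\,m_b\le4\,\mathbb E\big[N_{i_b}-N_{(b+3)L}\big].$$

The sequence $N_i$ is nonincreasing, $N_0\le n$, and each decrement occurs in at most four of these differences. Hence $\mathbb E\sum_bm_b\le16n$.

The expected size of $G$ is therefore $O(\eta^{-3/2}n)$, and some choice of grids attains this bound. ∎

## 7. Remaining questions

Theorem 1 is optimal as a bound over all convex bodies, in the range of Theorem 2. For disks alone, Theorem 2(a) matches it when in addition $\log\Phi\ge\varepsilon^{-1/2}$. I do not know whether disks require the additive term $\varepsilon^{-3/2}n$. For convex faults, the dependence on $n$ is now optimal, and the optimal dependence on $\varepsilon$ lies between $\varepsilon^{-1}$ and $\varepsilon^{-3/2}$.
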